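\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\cF}{{\cal F}}
\newcommand{\cO}{{\cal O}}
\newcommand{\ri}{{\rm i}}

\title{Scalaron--photon interaction in $f(R)$ gravity beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We calculate the decay rate of the scalaron into two photons at next-to-leading order in $f(R)$ gravity minimally coupled to the Standard Model. The result covers the whole range of masses in which the scalaron can be dark matter; previous results are limited to one loop. Combining the trace identity of QED with the known two-loop amplitude of a scalar Yukawa coupling, we obtain the scalaron--photon form factor in closed form. The correction increases the rate by $2.1\%$ at low masses and by $3.4\%$ at the electron--positron threshold.

Near this threshold we sum the Coulomb interaction to all orders, with next-to-leading normalisation. Just below it, the rate has an infinite sequence of narrow $^3P_0$ positronium resonances, whose relative heights do not depend on the fine-structure constant at leading order. The first of them changes the rate by a factor of $127$, both upwards and downwards. Immediately above the threshold, the rate is $1.405 \times 10^{-31}\,\text{s}^{-1}$. Up to logarithms, the neglected terms in the amplitude are of relative order $\alpha^2$ and $m_e^2/m_\mu^2$.}

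\keywords{Models for Dark Matter, Higher-Order Perturbative Calculations, Anomalies in Field and String Theories}

\begin{document}

\maketitle
\flushbottom

\section{Introduction}

Besides the graviton, $f(R)$ gravity contains one massive scalar particle, the scalaron. It was first used to drive inflation \cite{Starobinsky}, but it can also serve as dark matter \cite{Cembranos, Shtanov21}. Tests of the inverse-square law \cite{Lee} and the Galactic 511~keV line \cite{Cembranos} then restrict its mass to $5~\text{meV} \lesssim m \lesssim 1.2~\text{MeV}$. All its couplings are set by the gravitational constant, so the rate of the decay $\phi \to \gamma\gamma$ is a prediction that depends on $m$ alone.

This decay is a loop effect. When matter is quantised in the Jordan-frame metric, the scalaron couples to the full trace of the energy--momentum tensor, including the anomaly \cite{Gorbunov, Kamada} (see \cite{Coriano} for the case of a dilaton). Shtanov \cite{Shtanov26} recently evaluated the resulting one-loop amplitude in the Standard Model (SM). The anomaly cancels the loops of heavy particles, and the rate falls as $m^7$ at low masses. This result was extended to a nonminimally coupled Higgs field in \cite{Sheiko26}. For a light dilaton, which has the same coupling, Feruglio, Levati and Ziegler \cite{FLZ} obtained the one-loop amplitude with light quarks replaced by mesons. To our knowledge, the rate has not been calculated beyond one loop.

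There are two reasons to do so. First, the one-loop amplitude is a small difference of large terms, and for $m \lesssim 90$~keV each of the separate two-loop contributions exceeds it. A low-energy theorem \cite{ACD, Iwasaki, LS} ensures that these contributions cancel at $m = 0$, but does not determine what is left. Second, the rate is largest at the upper end of the allowed range. This region contains the electron--positron threshold, where the expansion in the fine-structure constant $\alpha$ breaks down.

In this paper, we obtain the amplitude at next-to-leading order for all allowed masses. Our main results are the two-loop form factor \eqref{main}, its Coulomb resummation \eqref{uniform}, and the resonance profile \eqref{fano}. No new two-loop integrals are needed: we show that the only non-trivial ones are those of Higgs decay into photons \cite{DSBZ, FTT, HK}. In the threshold region, we use methods developed for heavy quarks \cite{Drees, MSY, BPR, GMR}.

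The paper is organised as follows. Section~\ref{sec:setup} defines the scalaron--photon form factor, and section~\ref{sec:QED} gives its two-loop calculation in quantum electrodynamics (QED). In section~\ref{sec:threshold}, we treat the threshold region. In section~\ref{sec:SM}, we show that the QED result applies to the SM and evaluate the decay rate. Section~\ref{sec:compare} compares it with earlier results, and section~\ref{sec:summary} contains our conclusions. Appendices~\ref{app:K} and \ref{app:G} give the expansions of the two-loop function and the derivation of the Coulomb Green function.

\section{Scalaron--photon form factor}
\label{sec:setup}

We use the conventions of \cite{Shtanov26}, with signature $(+,-,-,-)$ and gravitational Lagrangian
\begin{equation}
L_g = - \frac{M^2}{3} \left( R - \frac{R^2}{6 m^2} + \ldots \right) , \qquad M = \sqrt{\frac{3}{16 \pi G}} \, .
\end{equation}
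The substitution $g_{\mu\nu} = e^{-\phi/M} \widetilde g_{\mu\nu}$ turns it into Einstein gravity with a canonical scalar $\phi$ of mass $m$. We assume that the renormalised matter theory depends on gravity only through the Jordan-frame metric $g_{\mu\nu}$. To first order in $1/M$, which is the order considered throughout, the interaction is then
\begin{equation}
L_\text{int} = \frac{\phi}{2M}\, T \, ,
\end{equation}
where $T$ is the trace of the renormalised energy--momentum tensor.

With CP violation neglected, the matrix element of a scalar operator between the vacuum and two real photons has a single gauge-invariant structure. We take it to be the tree-level matrix element $\langle F^2 \rangle_0$ of $F^2 = F_{\mu\nu} F^{\mu\nu}$ and write
\begin{equation} \label{def}
\langle \gamma\gamma | T | 0 \rangle = \frac{\alpha}{8\pi}\, \cF (\tau)\, \langle F^2 \rangle_0 \, , \qquad \tau = \frac{m^2}{4 m_e^2} \, .
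\end{equation}
Here, $\alpha$ is the on-shell coupling and $m_e$ is the physical (pole) mass of the electron. The equivalent effective Lagrangian and the decay rate in vacuum are
\begin{equation} \label{rate}
{\cal L}_{\phi\gamma\gamma} = \frac{\alpha}{16\pi}\, \cF\, \frac{\phi}{M} F^2 \, , \qquad
\Gamma_{\phi \to \gamma\gamma} = \frac{\alpha^2 m^3}{2^{10} \pi^3 M^2}\, |\cF|^2 = \Gamma_* \tau^{3/2} |\cF|^2 \, ,
\end{equation}
where
\begin{equation}
\Gamma_* = \frac{\alpha^2 m_e^3}{2^7 \pi^3 M^2} \approx 3.0575 \times 10^{-31}\, \text{s}^{-1} \, .
\end{equation}
In the one-loop approximation, $\cF$ is the quantity denoted by $F(m) + F_\text{anom}$ in \cite{Shtanov26}.

\section{Two-loop scalaron--photon interaction in QED}
\label{sec:QED}

\subsection{Trace identity}

Between physical states of QED, the following operator identity holds to all orders \cite{ACD, CDJ}:
\begin{equation} \label{trace}
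T = \frac{\beta (\bar e)}{2 \bar e}\, [F^2] + (1 + \gamma_m)\, [m_e \overline\psi \psi] \, .
\end{equation}
The brackets denote operators renormalised in the $\overline{\text{MS}}$ scheme at a scale $\mu$, and $\bar\alpha = \bar e^2 / 4\pi$ is the coupling in this scheme. To the required order,
\begin{equation} \label{rg}
\frac{\beta (\bar e)}{2 \bar e} = \frac{\bar\alpha}{6\pi} \left( 1 + \frac{3 \bar\alpha}{4\pi} \right) , \qquad
\gamma_m = \frac{3\alpha}{2\pi} \, , \qquad
\bar\alpha = \alpha \left( 1 + \frac{\alpha}{3\pi} \ln \frac{\mu^2}{m_e^2} \right) .
\end{equation}
We evaluate the two terms of \eqref{trace} in turn.

\subsection{Contribution of the gauge-field operator}

Since the first term in \eqref{trace} already contains a factor of $\alpha$, we need the matrix element of $[F^2]$ to relative order $\alpha$. In $4 - 2\epsilon$ dimensions, this operator is expressed through the bare one as
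\begin{equation} \label{mix}
[F^2] = \left( 1 + \frac{\alpha}{3\pi\epsilon} \right) F_\text{bare}^2 + \cO \left( \frac{\alpha}{\epsilon} \right) [m_e \overline\psi \psi] \, .
\end{equation}
The two-photon matrix element of the last operator is itself of order $\alpha$, so the last term contributes only at order $\alpha^2$.

The graphs with a vertex $F^2_\text{bare}$ are of two kinds. In the first, the two photon lines leaving the vertex become the external lines, after any number of self-energy insertions. On the mass shell, their sum is $\langle F^2 \rangle_0$ multiplied by the residue of the photon propagator,
\begin{equation}
Z_3 = 1 - \frac{\alpha}{3\pi} \left( \frac1\epsilon + \ln \frac{\mu^2}{m_e^2} \right) + \cO (\alpha^2) \, .
\end{equation}
In the second, both lines end on a connected four-photon subgraph, which is of order $\alpha^2$. Therefore,
\begin{equation}
\langle \gamma\gamma | [F^2] | 0 \rangle = \left[ 1 - \frac{\alpha}{3\pi} \ln \frac{\mu^2}{m_e^2} + \cO (\alpha^2) \right] \langle F^2 \rangle_0 \, .
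\end{equation}
The logarithm cancels that in \eqref{rg}, and the contribution to \eqref{def} is
\begin{equation} \label{Fgauge}
\cF_\text{gauge} = \frac43 + \frac{\alpha}{\pi} + \cO (\alpha^2) \, .
\end{equation}
It acquires a dependence on the scalaron mass only at three loops.

\subsection{Contribution of the mass operator}

The operator $[m_e \overline\psi \psi]$ equals its bare counterpart and is the operator to which a Higgs boson couples. At two loops, its matrix element contains graphs with one or two closed fermion lines. Those with two lines either vanish by Furry's theorem or are self-energy insertions in the external legs, which replace the bare charge by the physical one. What remains is the triangle with one internal photon, together with its mass counterterm.

These are exactly the graphs of the QCD correction to the quark loop in $H \to \gamma\gamma$. They all carry the colour factor $C_F = 4/3$, so the QED result follows by the replacement $C_F \alpha_s \to \alpha$. The QCD amplitude is proportional to $S + (\alpha_s / \pi) K$, with the functions $S$ and $K$ given below. Hence,
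\begin{equation} \label{mass}
\langle \gamma\gamma | [m_e \overline\psi \psi] | 0 \rangle = - \frac{\alpha}{8\pi} \left[ \frac43 S (\tau) + \frac{\alpha}{\pi} K (\tau) + \cO (\alpha^2) \right] \langle F^2 \rangle_0 \, .
\end{equation}

With the prescription $\tau \to \tau + \ri 0$, define
\begin{equation}
u = \sqrt{1 - 1/\tau} \, , \qquad y = \frac{u - 1}{u + 1} \, , \qquad L = \ln y \, .
\end{equation}
The one-loop function is
\begin{equation} \label{S}
S (\tau) = \frac{3}{2\tau^2} \left[ \tau + \frac14 (1 - \tau) L^2 \right] .
\end{equation}
The two-loop function was found in \cite{FTT}. We use its corrected form, equation (2.8) of \cite{HK}, with the rational factors rewritten in terms of $\tau$ and $u$:
\begin{align} \label{K}
16 \tau^2 K (\tau) = {} & - 2 u (1 - 2\tau) W + 16 (1 - \tau) \left[ 4 L \Li_2 (-y) - 8 \Li_3 (-y) - \zeta_2 L \right] \nonumber \\
& - 16 (3 - 7\tau) \Li_3 (y) + 32 (1 - 3\tau) L \Li_2 (y) + 8 (1 - 5\tau) L^2 \ln (1 - y) \nonumber \\
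& + \left[ 4 u (1 - \tau) + \tfrac{16}{3} \right] L^3 - 16 (3 + \tau) \zeta_3 + 12 L^2 + 48 \tau u L + 80 \tau \, ,
\end{align}
where $\zeta_n = \zeta (n)$ and
\begin{align}
W = {} & 108 \Li_4 (y) + 144 \Li_4 (-y) - 64 L \left[ \Li_3 (y) + \Li_3 (-y) \right] \nonumber \\
& + L^2 \left[ 14 \Li_2 (y) + 8 \Li_2 (-y) \right] + \tfrac{1}{12} L^4 + 4 \zeta_2 L^2 + 16 \zeta_3 L + 18 \zeta_4 \, .
\end{align}
The Taylor series of these functions, in terms of the pole mass, are \cite{Steinhauser}
\begin{align}
S &= 1 + \frac{7}{30} \tau + \frac{2}{21} \tau^2 + \frac{26}{525} \tau^3 + \ldots \, , \\
K &= - 1 + \frac{122}{135} \tau + \frac{8864}{14175} \tau^2 + \frac{209186}{496125} \tau^3 + \ldots \, . \label{Kser}
\end{align}
In appendix~\ref{app:K}, we recover the first two terms of \eqref{Kser} directly from \eqref{K}.\footnote{This also fixes the mass scheme. The text of \cite{HK} refers to a running mass, but \eqref{K} is the result for the pole mass. With the $\overline{\text{MS}}$ mass at $\mu = m_e$, the coefficient $122/135$ would be replaced by $38/135$ \cite{Steinhauser}.}

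\subsection{Total form factor}

We multiply \eqref{mass} by $1 + \gamma_m$ and add \eqref{Fgauge}. This gives
\begin{equation} \label{main}
\cF = \cF_0 + \frac{\alpha}{\pi} \cF_1 + \cO (\alpha^2) \, , \qquad
\cF_0 = \frac43 \left[ 1 - S (\tau) \right] , \qquad
\cF_1 = 1 - 2 S (\tau) - K (\tau) \, .
\end{equation}
The function $\cF_0$ is the one-loop result of \cite{Kamada, Shtanov26}. The three terms of $\cF_1$ come, respectively, from the two-loop beta function, the anomalous dimension of the mass, and the two-loop triangle.

At $\tau = 0$, these terms give $1 - 2 + 1 = 0$, as the low-energy theorem requires. We have not imposed this cancellation, so it checks the relative normalisation of all three. The expansions at low masses are
\begin{align}
\cF_0 &= - \frac{14}{45} \tau - \frac{8}{63} \tau^2 - \frac{104}{1575} \tau^3 - \ldots \, , \\
\cF_1 &= - \frac{37}{27} \tau - \frac{1652}{2025} \tau^2 - \frac{258326}{496125} \tau^3 - \ldots \, . \label{F1ser}
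\end{align}
In the opposite limit $\tau \to \infty$, both $S$ and $K$ vanish, and only the anomaly \eqref{Fgauge} survives.

\section{Electron--positron threshold}
\label{sec:threshold}

\subsection{Expansion of the two-loop result}

Near $m = 2 m_e$, we use the variable
\begin{equation}
\rho = \sqrt{1 - \tau - \ri 0} \, .
\end{equation}
Above the threshold, $\rho \approx - \ri v$, where $v$ is the velocity of the electron. The expansions derived in appendix~\ref{app:K} give
\begin{align}
\cF_0 = {} & - \frac23 + \left( \frac{\pi^2}{2} - 2 \right) \rho^2 - 2\pi \rho^3 + \cO (\rho^4) \, , \label{F0thr} \\
\cF_1 = {} & \cF_1 (1) + \left( \frac{21 \pi^2}{4} - 11 - 7 \pi^2 \ln 2 - 2 \pi^2 \ln \rho \right) \rho^2 \nonumber \\
& - 2\pi \left( \frac{\pi^2}{8} - \frac16 \right) \rho^3 + \cO (\rho^4 \ln \rho) \, , \label{F1thr}
\end{align}
with the threshold value
\begin{equation} \label{F11}
\cF_1 (1) = - 7 + \frac{3\pi^2}{4} - 2 \pi^2 \ln 2 + 7 \zeta_3 \approx - 4.8656 \, .
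\end{equation}

The leading non-analytic term is $\rho^3$ at one loop and $\alpha \rho^2 \ln \rho$ at two loops. Each further exchange of a Coulomb photon brings another factor of $\alpha / \rho$. These terms have to be summed when $|\rho| \lesssim \alpha$, that is, within a few tens of eV of the threshold.

\subsection{Coulomb resummation}

We apply the standard threshold factorisation \cite{BS, BPR, GMR}. Loop momenta of order $m_e$ produce terms analytic in $\rho^2$, as well as coefficients of local operators in nonrelativistic QED. The non-analytic terms describe a slow pair that is created by $T$, propagates, and annihilates into the two photons.

The pair has $J^{PC} = 0^{++}$ and is therefore in a $^3P_0$ state. At leading order in the velocity, its creation and its annihilation are each described by a single operator with one spatial derivative. The Coulomb potential has no correction of relative order $\alpha$, because there are no charged particles lighter than the electron. Relativistic and ultrasoft corrections are suppressed by at least two powers of $\alpha$ or $\rho$. Through next-to-leading order, the non-analytic part of $\cF$ is thus a constant times the $P$-wave Coulomb Green function at the origin.

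Up to normalisation and a polynomial in $\rho^2$, this Green function is (see appendix~\ref{app:G})
\begin{equation} \label{g}
{\cal G} (\rho) = \left( \rho^2 - \frac{\alpha^2}{4} \right) \left\{ \rho + \alpha \left[ \ln \rho + \Psi \left( 1 - \frac{\alpha}{2\rho} \right) + \gamma_E \right] \right\} ,
\end{equation}
where $\Psi$ is the digamma function and $\gamma_E$ is Euler's constant. Its expansion in $\alpha$ is
\begin{equation} \label{gexp}
{\cal G} = \rho^3 + \alpha \rho^2 \ln \rho - \frac{\alpha^2}{4} \left( 1 + \frac{\pi^2}{3} \right) \rho + \cO (\alpha^3) \, .
\end{equation}
We write the non-analytic part of $\cF$ as $- 2\pi h\, {\cal G}$. Matching the $\rho^3$ terms to \eqref{F0thr} and \eqref{F1thr} determines
\begin{equation} \label{h}
h = 1 + \frac{\alpha}{\pi} \left( \frac{\pi^2}{8} - \frac16 \right) .
\end{equation}

This matching can be checked in two ways. First, \eqref{gexp} predicts a term $- 2\pi\alpha \rho^2 \ln \rho$ in $\cF$, in agreement with \eqref{F1thr}. Second, $h$ must be the product of $1 + \gamma_m$, the matching coefficient of the scalar current \cite{KOPS}, and the correction to the amplitude of $^3P_0 \to \gamma\gamma$ \cite{BCGR}. Translated to QED, these three factors are
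\begin{equation}
1 + \frac{3\alpha}{2\pi} \, , \qquad 1 - \frac{\alpha}{2\pi} \, , \qquad 1 + \frac{\alpha}{\pi} \left( \frac{\pi^2}{8} - \frac76 \right) ,
\end{equation}
and their product reproduces \eqref{h}.

We now add the resummed term to \eqref{main} and subtract the part already included there:
\begin{equation} \label{uniform}
\cF = \cF_0 + \frac{\alpha}{\pi} \cF_1 - 2\pi\tau \left[ h\, {\cal G} (\rho) - h \rho^3 - \alpha \rho^2 \ln \rho \right] .
\end{equation}
The factor $\tau = 1 - \rho^2$ has no effect at the stated accuracy near the threshold, and it preserves the zero of $\cF$ at $m = 0$. Away from the threshold, the last term is of order $\alpha^2$. Equation \eqref{uniform} therefore has next-to-leading accuracy throughout the dark-matter range, except close to the poles of ${\cal G}$, which are treated below.

Above the threshold, \eqref{g} gives the $P$-wave Sommerfeld factor,
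\begin{equation} \label{Img}
\operatorname{Im} {\cal G} = \left( v^2 + \frac{\alpha^2}{4} \right) \frac{\pi\alpha}{1 - e^{- \pi\alpha / v}} \, .
\end{equation}
As $v \to 0$, one has ${\cal G} \to - \frac14 \alpha^3 \left[ \ln (\alpha/2) + \gamma_E - \ri\pi \right]$. The resummation is thus negligible in the limit taken from above, and
\begin{equation} \label{b}
\lim_{m \to 2 m_e + 0} \cF = - b \, , \qquad b = \frac23 - \frac{\alpha}{\pi} \cF_1 (1) + \cO (\alpha^2) \approx 0.6780 \, .
\end{equation}

\subsection{Positronium resonances}

Below the threshold, the digamma function in \eqref{g} has poles at $\rho = \alpha / 2n$. The pole with $n = 1$ is cancelled by the prefactor, and those with $n \geq 2$ are the $n\, ^3P_0$ levels of positronium. Using $m - 2 m_e \approx - m_e \rho^2$ and $\Psi (1 - \nu) \approx 1 / (\nu - n)$ for $\nu \to n$, we find
\begin{equation} \label{pole}
{\cal G} \approx \frac{m_e \alpha^5 (n^2 - 1)}{8 n^5}\, \frac{1}{M_n - m} \, , \qquad M_n \approx 2 m_e - \frac{m_e \alpha^2}{4 n^2} \, .
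\end{equation}

Close to a pole, the higher-order shift of the level and its width must be kept in the denominator. From now on, $M_n$ denotes the physical mass of the level and $\Gamma_n$ its total width. The widths are of order $m_e \alpha^5 / n^3$ and the spacing is of order $m_e \alpha^2 / n^3$, so the resonances do not overlap. Since $\rho^2 = \cO (\alpha^2)$ here, the non-resonant part of \eqref{uniform} equals $-b$ to our accuracy. We obtain
\begin{equation} \label{fano}
\cF = - b - \frac{R_n}{M_n - m - \ri \Gamma_n / 2} \, , \qquad R_n = \frac{\pi}{4}\, h\, m_e \alpha^5\, \frac{n^2 - 1}{n^5} \, .
\end{equation}

The residue can be checked against the known width $\Gamma (2\, ^3P_0 \to \gamma\gamma) = 3 m_e \alpha^7 / 256$ \cite{Sen}. At leading order, the scalaron decays into a slow pair at the rate $(m_e / 2M)^2 m_e \operatorname{Im} {\cal G} / 4\pi$. At the pole \eqref{pole}, this equals $2\pi |V_n|^2 \delta (m - M_n)$, where $V_n$ is the scalaron--positronium mixing element. It follows that $|V_2|^2 = 3 m_e^4 \alpha^5 / (2^{13} \pi M^2)$ and
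\begin{equation}
|V_2|^2\, \Gamma (2\, ^3P_0 \to \gamma\gamma) = \frac{9 m_e^5 \alpha^{12}}{2^{21} \pi M^2} \, .
\end{equation}
This coincides with $\Gamma_* R_2^2$ at leading order, as it should.

As $m$ passes through the resonance, \eqref{fano} traces a circle in the complex plane with radius $R_n / \Gamma_n$ and centre $- b - \ri R_n / \Gamma_n$. The largest and smallest values of the decay rate are therefore
\begin{equation} \label{extrema}
\Gamma_\pm = \Gamma_* b^2 \left( \sqrt{1 + x_n^2} \pm x_n \right)^2 , \qquad x_n = \frac{R_n}{b\, \Gamma_n} \, .
\end{equation}
The widths are dominated by electric dipole transitions and are half of those in hydrogen \cite{Bethe}, with relative corrections of order $\alpha^2$. Both $R_n$ and $\Gamma_n$ are then proportional to $m_e \alpha^5$, so that $x_n$ is a pure number at leading order.

For the lowest level, which lies $1.70$~eV below the threshold,
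\begin{equation}
\Gamma_2 = \frac12 \left( \frac23 \right)^8 m_e \alpha^5 \approx 2.1 \times 10^{-7}\, \text{eV} \, , \qquad
x_2 = \frac{3^{10} \pi}{2^{15}}\, \frac{2h}{3b} \approx 5.58 \, .
\end{equation}
By \eqref{extrema}, the rate rises to $127$ times its non-resonant value, or $1.8 \times 10^{-29}\, \text{s}^{-1}$, and falls below that value by the same factor on the other side of the level.

For large $n$, the widths of the $nP$ levels decrease as $n^{-3}$ \cite{Bethe}, as do the residues $R_n$. The resonances thus become narrower but not lower. In particular, the decay rate has no limit as $m$ approaches $2 m_e$ from below.

\section{Scalaron decay in the Standard Model}
\label{sec:SM}

\subsection{Reduction to QED}

It remains to show that the other SM particles do not affect these results. The argument is the low-energy theorem of \cite{ACD, Iwasaki, LS}, which we recall in the language of effective theory.

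Consider the SM in a background metric $g_{\mu\nu}$ and integrate out all particles heavier than the electron. The lightest of them is the muon. The step does not require perturbative QCD, only the mass gap of the hadron spectrum. By the assumption of section~\ref{sec:setup}, the result is a local, generally covariant action with constant coefficients. Neutrinos couple to the remaining fields only through the Fermi constant and can be neglected.

The part of this action that contains electrons and photons and has dimension at most four is QED in curved space. Its parameters are the measured $\alpha$ and $m_e$, and the trace of its energy--momentum tensor is \eqref{trace}. All other terms are suppressed by at least two powers of a heavy mass. This includes the dimension-five magnetic moment operator, which carries a factor of $m_e$ by chiral symmetry.

For $m \ll m_e$, we can integrate out the electron as well. The only term of dimension four involving photons is then the Maxwell action, which is conformally invariant and does not contain $\phi$. The scalaron first appears in operators of dimension six, such as $R F^2$. All interactions now have inverse powers of a mass in their coefficients, so photon loops cannot generate a term of lower dimension. Consequently, $\cF = \cO (m^2)$ to all orders in $\alpha$ and for any strength of the strong interaction. The first non-analytic term needs both a dimension-six vertex and a four-photon vertex, and is of order $\alpha^2 \tau^3 \ln \tau$.

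Thus, neither higher loops nor heavy particles leave a constant term in $\cF$. Their effects are of \emph{relative} order $\alpha^2$ and $m_e^2 / m_\mu^2$, however small $m$ may be. The one-loop muon and meson terms follow by expanding equation (4.5) of \cite{FLZ}, whose coefficient $C_\gamma^\text{eff}$ equals $- \cF / 2$:
\begin{equation} \label{heavy}
\delta \cF = - \frac{7 m^2}{90 m_\mu^2} - \frac{19}{90} \left( \frac{m^2}{m_\pi^2} + \frac{m^2}{m_K^2} \right) .
\end{equation}
At low masses, this is $6 \times 10^{-5}$ of the electron term. It is comparable to the expected three-loop correction, and we omit it.

The same argument applies with a nonminimal Higgs coupling $- \frac13 \xi \Phi^\dagger \Phi R$. According to \cite{Sheiko26}, for weak mixing this adds to $\cF$ the Higgs--photon form factor multiplied by $- 2 \xi m^2 / m_H^2$. The relative change of the amplitude is of order $10^{-9} \xi$, so our results hold to about $10^{-4}$ for $|\xi| \lesssim 10^5$.

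\subsection{Decay rate}

Substituting \eqref{main} into \eqref{rate} gives the rate at any mass outside the resonances. Representative values are listed in table~\ref{tab:rate}. For $m \ll m_e$, equation \eqref{F1ser} yields
\begin{equation} \label{low}
\Gamma_{\phi \to \gamma\gamma} = \frac{49\, \alpha^2 m^7}{2^{10} \cdot 8100\, \pi^3 M^2 m_e^4} \left( 1 + \frac{185}{21} \frac{\alpha}{\pi} \right) \approx 2.59 \times 10^{-32} \left( \frac{m}{\text{MeV}} \right)^7 \text{s}^{-1} \, .
\end{equation}
At the threshold, approached from above, equations \eqref{F11} and \eqref{b} give
\begin{equation} \label{thr}
\Gamma_{\phi \to \gamma\gamma} = \frac49\, \Gamma_* \left[ 1 + \frac{3\alpha}{\pi} \left( 7 - \frac{3\pi^2}{4} + 2\pi^2 \ln 2 - 7 \zeta_3 \right) \right] \approx 1.405 \times 10^{-31}\, \text{s}^{-1} \, .
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\hline
$\tau$ & $m$, MeV & $\cF_0$ & $\cF_1$ & $|\cF / \cF_0|^2$ & $\Gamma_{\phi \to \gamma\gamma}$, $\text{s}^{-1}$ \\
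\hline
$1/4$ & $0.511$ & $-0.0869$ & $-0.403$ & $1.022$ & $2.95 \times 10^{-34}$ \\
$1/2$ & $0.723$ & $-0.1993$ & $-0.990$ & $1.023$ & $4.39 \times 10^{-33}$ \\
$3/4$ & $0.885$ & $-0.3586$ & $-1.969$ & $1.026$ & $2.62 \times 10^{-32}$ \\
$1 + 0$ & $1.022$ & $-0.6667$ & $-4.866$ & $1.034$ & $1.41 \times 10^{-31}$ \\
$4/3$ & $1.180$ & $-0.9788 - 0.6471\, \ri$ & $-4.017 - 6.616\, \ri$ & $1.028$ & $6.66 \times 10^{-31}$ \\
\hline
\end{tabular}
\caption{The form factor \eqref{main} and the decay rate \eqref{rate} at several scalaron masses. \label{tab:rate}}
\end{table}

\section{Comparison with the literature}
\label{sec:compare}

Our leading-order term, supplemented by \eqref{heavy}, is the dilaton amplitude of \cite{FLZ}. It agrees with the electron contribution in \cite{Shtanov26, Sheiko26}. The formula of those papers also contains loops of free light quarks, which enter at the same level as the two-loop correction and should be separated from it.

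With $m_u = 2.2$~MeV and $m_d = 4.7$~MeV, the quark loops add $-0.024$ to $\cF_0 = -2/3$ at the threshold. This reproduces the value $1.46 \times 10^{-31}\, \text{s}^{-1}$ quoted in \cite{Shtanov26}. At low masses, they increase the amplitude by the fraction
\begin{equation}
\frac{4 m_e^2}{3 m_u^2} + \frac{m_e^2}{3 m_d^2} \approx 0.076 \, .
\end{equation}
Because quarks are confined, these terms must be replaced by the much smaller meson terms in \eqref{heavy} \cite{LS, FLZ}. The replacement lowers the threshold rate to $1.36 \times 10^{-31}\, \text{s}^{-1}$, and the two-loop correction then raises it to the value \eqref{thr}. At low masses, the formula with free quarks exceeds \eqref{low} by about $13\%$.

A different prescription, in which the anomaly is left out of the scalaron coupling, was used in \cite{Sheiko25} and is discussed in \cite{Shtanov26}. In the Jordan frame, it amounts to adding explicit couplings of $\phi$ to the squared gauge-field strengths. It does not satisfy the assumption of section~\ref{sec:setup}, and our results do not apply to it.

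\section{Conclusions}
\label{sec:summary}

We have determined the effective scalaron--photon interaction at next-to-leading order over the whole dark-matter mass range. The two-loop form factor is given in closed form by \eqref{main}. Its three contributions cancel at zero mass and leave a correction of a few per cent to the decay rate. The form factor applies equally to any light scalar coupled to the trace of the energy--momentum tensor.

Near the electron--positron threshold, the fixed-order result is replaced by \eqref{uniform} and \eqref{fano}. The rate is smooth above the threshold. Below it, the positronium resonances change the rate by two orders of magnitude in either direction. They occupy very narrow intervals of mass, so that for a generic mass the photon line from scalaron dark matter remains about as faint as found in \cite{Shtanov26}.

We have not calculated the three-loop term, and the accuracy quoted above rests on power counting. That term requires the abelian part of the three-loop Higgs amplitude \cite{MM, Niggetiedt} and, in addition, the light-by-light contribution to the matrix element of $[F^2]$.

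\appendix

\section{Expansions of the two-loop function}
\label{app:K}

For $0 < \tau < 1$, put $\tau = \sin^2 (\vartheta/2)$. Then $y = e^{\ri\vartheta}$ and $u = \ri \cot (\vartheta/2)$. We denote the Clausen functions by $C_n = \Cl_n (\vartheta)$ and $\bar C_n = \Cl_n (\vartheta + \pi)$. The polynomial parts of the polylogarithms cancel in \eqref{K}, leaving the real expression
\begin{align} \label{Kreal}
16 \tau^2 K = {} & 2 (1 - 2\tau)\, w \cot \tfrac{\vartheta}{2} - 64 (1 - \tau) \left( 2 \bar C_3 + \vartheta \bar C_2 \right) - 16 (3 - 7\tau) C_3 \nonumber \\
& - 32 (1 - 3\tau) \vartheta C_2 - 8 (1 - 5\tau) \vartheta^2 \ln \left( 2 \sin \tfrac{\vartheta}{2} \right) + 4 (1 - \tau) \vartheta^3 \cot \tfrac{\vartheta}{2} \nonumber \\
& - 16 (3 + \tau) \zeta_3 - 12 \vartheta^2 - 24 \vartheta \sin \vartheta + 80 \tau \, ,
\end{align}
where
\begin{equation}
w = - \ri W = 108 C_4 + 144 \bar C_4 - 64 \vartheta \left( C_3 + \bar C_3 \right) - \vartheta^2 \left( 14 C_2 + 8 \bar C_2 \right) + 16 \zeta_3 \vartheta \, .
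\end{equation}
Both limits of interest follow from the series
\begin{equation}
\Cl_2 (x) = x (1 - \ln x) + \frac{x^3}{72} + \frac{x^5}{14400} + \ldots \, , \quad
\Cl_2 (\pi + x) = - x \ln 2 + \frac{x^3}{24} + \frac{x^5}{960} + \ldots \, .
\end{equation}
The higher functions are obtained by integrating $\Cl_3' = - \Cl_2$ and $\Cl_4' = \Cl_3$, with $\Cl_3 (0) = \zeta_3$, $\Cl_3 (\pi) = - \frac34 \zeta_3$ and $\Cl_4 (0) = \Cl_4 (\pi) = 0$.

For small $\vartheta$, all logarithms and zeta values cancel, and
\begin{equation}
w = \vartheta^3 - \frac{\vartheta^5}{72} - \frac{13 \vartheta^7}{10800} + \ldots \, , \qquad
16 \tau^2 K = - \vartheta^4 + \frac{53}{135} \vartheta^6 + \ldots \, .
\end{equation}
Since $16 \tau^2 = \vartheta^4 (1 - \vartheta^2 / 6 + \ldots)$, this gives $K = - 1 + 122 \tau / 135 + \ldots$, in agreement with \eqref{Kser}.

Near the threshold, put $\vartheta = \pi - \delta$, $\ell = \ln 2$ and $\lambda = \ln \delta$. Then
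\begin{equation}
w = - \delta \left[ 63 \zeta_3 + \pi^2 (14 \ell - 8 + 8 \lambda) \right] + \pi \delta^2 (32 - 4\ell - 16 \lambda) + \cO (\delta^3 \lambda) \, .
\end{equation}
The ten terms of \eqref{Kreal}, in the order written, have the following expansion coefficients:
\begin{equation}
\begin{array}{c|cccc}
 & 1 & \delta / \pi^{-1} & \delta^2 & \pi \delta^3 \\ \hline
1 & 0 & 0 & 63 \zeta_3 + \pi^2 (14 \ell - 8 + 8\lambda) & - 32 + 4\ell + 16 \lambda \\
2 & 0 & 0 & - 32 \zeta_3 & 16 - 16 \lambda \\
3 & - 48 \zeta_3 & 0 & 21 \zeta_3 + 32 \ell & 0 \\
4 & 0 & 64 \ell & - 64 \ell & - 24 \ell - 8/3 \\
5 & 32 \pi^2 \ell & - 64 \ell & 32 \ell - 10 \pi^2 \ell - 4 \pi^2 & 20 \ell + 8 \\
6 & 0 & 0 & 0 & \pi^2 / 2 \\
7 & - 64 \zeta_3 & 0 & 4 \zeta_3 & 0 \\
8 & - 12 \pi^2 & 24 & - 12 & 0 \\
9 & 0 & - 24 & 24 & 4 \\
10 & 80 & 0 & - 20 & 0
\end{array}
\end{equation}
The four columns multiply $1$, $\pi\delta$, $\delta^2$ and $\pi\delta^3$, respectively. Summing them and using $\delta = 2\rho + \cO (\rho^3)$ and $\tau = 1 - \rho^2$, we obtain
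\begin{align}
K = {} & 5 - \frac{3\pi^2}{4} + 2 \pi^2 \ln 2 - 7 \zeta_3 + \left( 8 - \frac{9 \pi^2}{2} + 7 \pi^2 \ln 2 + 2\pi^2 \ln \rho \right) \rho^2 \nonumber \\
& + 2\pi \left( \frac{\pi^2}{8} - \frac53 \right) \rho^3 + \cO (\rho^4 \ln \rho) \, .
\end{align}
The corresponding expansion of \eqref{S} is
\begin{equation}
S = \frac32 + \left( \frac32 - \frac{3\pi^2}{8} \right) \rho^2 + \frac{3\pi}{2} \rho^3 + \cO (\rho^4) \, .
\end{equation}
Substitution into \eqref{main} gives \eqref{F0thr}--\eqref{F11}.

\section{$P$-wave Coulomb Green function}
\label{app:G}

The function \eqref{g} is known (see, e.g., \cite{BPR}); we derive it here to fix the normalisation. For a pair with reduced mass $m_e / 2$, orbital momentum one and energy $- m_e \rho^2$, the radial equation is
\begin{equation}
\chi'' + \left( \frac{m_e \alpha}{r} - \frac{2}{r^2} - m_e^2 \rho^2 \right) \chi = 0 \, .
\end{equation}
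Normalise the regular solution as $\chi_< = r^2 + \ldots$ and the decaying one as $\chi_> = 1/r + \ldots\,$. Their Wronskian is then independent of the energy. For $r' < r$, the radial Green function is proportional to $\chi_< (r') \chi_> (r) / (r r')$. The two derivatives in the creation and annihilation operators select the coefficient of $r r'$, which is the coefficient of $r^2$ in $\chi_>$. The more singular terms are polynomial in the energy and are absorbed into the analytic part of $\cF$.

With $z = 2 m_e \rho r$ and $\nu = \alpha / 2\rho$, the decaying solution is given by
\begin{equation}
r \chi_> = \tfrac12\, \Gamma (2 - \nu)\, z^3 e^{-z/2}\, U (2 - \nu, 4, z) \, ,
\end{equation}
where $U$ is Tricomi's confluent hypergeometric function. Its standard expansion at small $z$ gives
\begin{align}
r \chi_> = e^{-z/2} \biggl\{ & 1 + \frac{1 + \nu}{2}\, z + \frac{\nu (1 + \nu)}{4}\, z^2 \nonumber \\
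& + \frac{\nu (1 - \nu^2)}{12}\, z^3 \left[ \ln z + \Psi (2 - \nu) + 2 \gamma_E - \frac{11}{6} \right] + \ldots \biggr\} \, .
\end{align}
Using $\Psi (2 - \nu) = \Psi (1 - \nu) + 1 / (1 - \nu)$, we find that the term of order $r^3$ equals
\begin{equation}
\frac{(m_e r)^3}{3} \left\{ {\cal G} (\rho) + \frac{\alpha \rho^2}{4} + \alpha \left( \rho^2 - \frac{\alpha^2}{4} \right) \left[ \ln (2 m_e r) + \gamma_E - \frac{11}{6} \right] \right\} ,
\end{equation}
with ${\cal G}$ given by \eqref{g}. The remaining terms in the braces are polynomial in $\rho^2$, as required.

\end{document}
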